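\documentclass[10pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm1}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}

\begin{document}
\title{Additive Functions, Absolute Continuity and a Problem of Erd\H{o}s and Wintner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem going back to Erd\H{o}s and Wintner asks when the limit law of an additive function $f$ is absolutely continuous. We solve it for all $f$ such that $|f(p)|$ decreases regularly, with no restriction on the signs of the $f(p)$. The law is absolutely continuous if, and only if,
$$
\sum_p \frac{\log(1/|f(p)|)}{p\log p}<\infty,
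$$
and otherwise it is carried by a set of Hausdorff dimension zero.\\
We also find the corresponding criterion for linear combinations of shifts of $f$, which depends on the number of shifts. For example, if $f(p)=p^{-1/\log\log p}$ then the law of $f(n)$ has dimension zero, while that of the gap $f(n+1)-f(n)$ has a density.
\end{abstract}

\maketitle

\section{Introduction}
Let $f:\mb{N}\to\mb{R}$ be \emph{additive}, so that $f(mn)=f(m)+f(n)$ for coprime $m$ and $n$. A probability measure $\mu$ is the \emph{limit law} of a function $F:\mb{N}\to\mb{R}$ if $N^{-1}\sum_{n\leq N}\delta_{F(n)}$ converges weakly to $\mu$.

The existence and the continuity of the limit law of $f$ can both be read off from series over the primes. By the theorem of Erd\H{o}s and Wintner \cite{EW}, the law exists exactly when
\begin{equation}\label{eq:three}
\sum_{|f(p)|>1}\frac1p,\qquad \sum_{|f(p)|\leq 1}\frac{f(p)}{p},\qquad \sum_{|f(p)|\leq 1}\frac{f(p)^2}{p}
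\end{equation}
all converge. By a theorem of L\'evy, it has no atoms exactly when $\sum_{f(p)\neq0}1/p=\infty$. In that case it is either absolutely continuous or purely singular, by the theorem of Jessen and Wintner \cite{JW}. See \cite{Ell} for these results.

No comparable test is known that separates the last two possibilities. The problem dates from 1939 and was restated by Erd\H{o}s in \cite{Erd74}. It includes the following questions:
\begin{enumerate}[(i)]
\item how quickly can $f(p)$ tend to zero if the law is to have a density,
\item does the answer depend on the signs of the $f(p)$, and
\item must the laws of $f(n)$ and of $f(n+1)-f(n)$ be of the same type?
\end{enumerate}
We answer these questions when the moduli $|f(p)|$ vary regularly.

\subsection{A criterion for absolute continuity}
Erd\H{o}s \cite{Erd39} showed that both types occur. For absolute continuity he used the very slowly decaying values $f(p)=(-1)^{(p-1)/2}(\log\log p)^{-3/4}$. In the other direction he proved the following, which applies to $\log(\sigma(n)/n)$ and $\log(\varphi(n)/n)$.

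\begin{thm1}[Erd\H{o}s \cite{Erd39}]
If $f(p)\ll p^{-c}$ for some $c>0$, then the limit law of $f$ is singular with respect to Lebesgue measure.
\end{thm1}

Absolute continuity for $f(p)=(\log p)^{-\alpha}$ was studied by Babu \cite{Bab}. Here the characteristic function has polynomial decay, and Plancherel's theorem gives a density when $\alpha<2$. The concentration of such laws has been estimated by Erd\H{o}s and K\'atai \cite{EK}, de la Bret\`eche and Tenenbaum \cite{BT}, and Koukoulopoulos \cite{Kou}. Peled, Peres, Pitman and Tanaka \cite{PPPT} showed that the random series which models $f(p)=p^{-c}$ acquires a density when it is taken over all integers instead of the primes. Sehrawat \cite{Seh} has recently studied dimension and absolute continuity for limit laws over shifted primes. To our knowledge, the transition between the two types has not previously been located in the literature.

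\begin{defn}\label{def:reg}
A positive $C^1$ function $g$ on a half-line $[y_0,\infty)$ is \emph{regular} if
\begin{enumerate}[(a)]
\item $g$ is convex, and
\item $g(x)(\log\log x)^a$ is non-increasing for some $a>1/2$.
\end{enumerate}
\end{defn}

The exponent $1/2$ is the one dictated by the third series in \eqref{eq:three}. Given $\kappa>0$ and any non-increasing function $g\geq0$ that tends to $0$, put
$$
\Sigma_\kappa(g):=\sum_p\frac1p\left(\frac{\log(1/g(p))}{\log p}\right)^{\kappa}.
$$
The sum is over all sufficiently large primes, and it is infinite if $g$ vanishes eventually. Only its convergence will matter.

\begin{thm}\label{thm:main}
Let $f:\mb{N}\to\mb{R}$ be an additive function with limit law $\mu$. Suppose that $|f(p)|=g(p)$ for all large $p$, where $g$ is regular. Then $\mu$ is absolutely continuous if, and only if,
$$
\Sigma_1(g)=\sum_p\frac{\log(1/|f(p)|)}{p\log p}<\infty.
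$$
If the series diverges then $\mu$ is carried by a set of Hausdorff dimension $0$.
\end{thm}

Thus, for every choice of signs, the values $\pm(\log p)^{-\alpha}$ with $\alpha>0$ and $\pm\exp(-(\log p)^{\alpha})$ with $0<\alpha<1$ give absolutely continuous laws. The transition lies close to Erd\H{o}s' range: for $f(p)=\pm p^{-1/(\log\log p)^{\alpha}}$, the law has a density exactly when $\alpha>1$.

\begin{rem}
We do not obtain a criterion for every additive function, and the order of magnitude of $f(p)$ alone cannot supply one. Take $f(p)=2^{-\lfloor\log\log p\rfloor}\asymp(\log p)^{-\log2}$ and $\tau=2^{n+1}\pi$. Then $\sum_p|1-e^{i\tau f(p)}|/p\ll1$ uniformly in $n$. The characteristic function of the variable $Y$ in Lemma \ref{lem:model} therefore does not vanish at infinity, and the law of $f$ is singular.
\end{rem}

\begin{rem}
Theorem \ref{thm:main} holds for every positive logarithmico-exponential function $g$ with $\sum_p g(p)^2/p<\infty$. Such a function is eventually convex and satisfies Definition \ref{def:reg}(b) with $a=1/2$. If it is not regular then $g(x)\gg1/\log\log x$, so that $\Sigma_1(g)<\infty$, and our proof of absolute continuity uses only that $a>0$.
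\end{rem}

Each half of Theorem \ref{thm:main} has a version with weaker hypotheses. Away from the threshold, absolute continuity needs information on only a positive proportion of the primes, and these may be chosen in any way.

\begin{thm}\label{thm:subset}
Let $\mc{Q}$ be a set of primes of positive lower relative density. There is $\kappa_0>0$, depending only on that density, with the following property. Let $g$ be regular with $\Sigma_{\kappa_0}(g)<\infty$. If an additive function $f$ has a limit law and $|f(p)|=g(p)$ for all large $p\in\mc{Q}$, then this law is absolutely continuous.
\end{thm}

This applies, for every such $\mc{Q}$, to $g(x)=\exp(-(\log x)^\alpha)$ with $0<\alpha<1$. The singular half needs no regularity once it is stated in terms of the tails of the series \eqref{eq:three}; see Proposition \ref{prop:sing}.

\subsection{Applications: gaps and sums of shifts}
Hildebrand \cite{Hil} determined when $f(n+1)-f(n)$ has a limit law. Our method gives the type of this law, and that of any linear combination of shifts. Theorem \ref{thm:main} is the case $\kappa=1$ of the following result.

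\begin{thm}\label{thm:shifts}
Let $f$ and $g$ be as in Theorem \ref{thm:main}. Let $h_1,\ldots,h_\kappa$ be distinct non-negative integers and let $c_1,\ldots,c_\kappa$ be non-zero real numbers. Then
\begin{equation}\label{eq:F}
F(n):=c_1f(n+h_1)+\cdots+c_\kappa f(n+h_\kappa)
\end{equation}
has a limit law. This law is absolutely continuous if $\Sigma_\kappa(g)<\infty$, and is carried by a set of Hausdorff dimension $0$ if $\Sigma_\kappa(g)=\infty$.
\end{thm}

\begin{cor}
Let $\alpha>0$, and let $f$ be additive with $|f(p)|=p^{-1/(\log\log p)^\alpha}$ for large $p$. Then the limit law of \eqref{eq:F} is absolutely continuous if, and only if, $\kappa\alpha>1$. In particular, for $1/2<\alpha\leq1$ the law of $f(n)$ is carried by a set of dimension $0$, while that of $f(n+1)-f(n)$ is absolutely continuous.
\end{cor}

The series $\Sigma_\kappa$ arises as follows. A prime factor of size about $p$ smooths the law at the scales between $p^{-c}$ and $g(p)$. The series converges exactly when the prime factors of a random integer (or of $\kappa$ of its shifts) almost surely account for every small scale. This resembles the covering of a half-line by random intervals, studied by Shepp \cite{She}.

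Plancherel's theorem cannot be applied to the law itself. The integers free of primes up to $y$ place mass $\gg1/\log y$ in an interval of length $g(y)^c$, so there is no $L^2$ density once $g$ decays faster than every power of $\log$. We therefore restrict the law to the event that all scales are covered, and bound the $L^2$ norm of what remains. Restricting to a typical set before taking a second moment is a familiar device for Bernoulli convolutions; see Peres and Solomyak \cite{PS}. Here, however, there is no parameter to average over. Moreover, since the signs are arbitrary, each covering prime costs a constant factor. The main point of the proof, in Section \ref{sec:ac}, is a recursion which prevents these factors from accumulating.

\section{Auxiliary Lemmas}
Throughout, $f$ is an additive function for which the series \eqref{eq:three} converge, and $F$ is given by \eqref{eq:F}. Implied constants, and the meaning of ``large'', may depend on $f$, $g$, $\mc{Q}$, $\kappa$, the $c_i$ and the $h_i$. We put
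$$
x_k:=\exp(e^k),\qquad \mc{P}_k:=\{p: x_k<p\leq x_{k+1}\}.
$$
By Mertens' theorem,
\begin{equation}\label{eq:mertens}
\sum_{x_j<p\leq x_k}\frac1p=k-j+O(e^{-j})\qquad(k\geq j\geq1).
\end{equation}

We first pass to a random series. Fix $p_0>2\kappa+\max_i h_i$. For $p>p_0$, let $I_p\in\{0,1,\ldots,\kappa\}$ be independent random variables with $\mb{P}(I_p=i)=1/p$ for $1\leq i\leq\kappa$. Call $p$ \emph{selected} if $I_p\neq0$. With $c_0:=0$, set
$$
Y_p:=c_{I_p}f(p),\qquad Y:=\sum_{p>p_0}Y_p.
$$
The series converges almost surely, by \eqref{eq:three} and Kolmogorov's three series theorem.

\begin{lem}\label{lem:model}
The function $F$ has a limit law. It is absolutely continuous, or carried by a set of Hausdorff dimension $0$, if and only if the law of $Y$ has the same property.
\end{lem}
\begin{proof}
Let $f_y(n):=\sum_{p^\nu\|n,\,p\leq y}f(p^\nu)$. For each $\varepsilon>0$, the upper density of the $n$ with $|f(n)-f_y(n)|>\varepsilon$ tends to $0$ as $y\to\infty$. Indeed, we may discard those $n$ that are divisible by $p^2$ for some $p>y$, or by some $p>y$ with $|f(p)|>1$, and then apply the Tur\'an--Kubilius inequality and \eqref{eq:three}. By the Chinese remainder theorem, it follows that $F$ has a limit law, namely that of
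$$
X:=\sum_pX_p,\qquad X_p:=\sum_{i\leq\kappa}c_if\big(p^{v_p(\xi_p+h_i)}\big),
$$
where the $\xi_p\in\mb{Z}_p$ are independent and Haar distributed.

For $p>p_0$, we may take $I_p$ to be the unique $i$ with $p\mid\xi_p+h_i$, or $0$ if there is none. Then $\mb{P}(X_p\neq Y_p)\leq\kappa/p^2$. Hence $X-Y$ lies almost surely in the countable group $\Gamma$ generated by the numbers $c_if(p^\nu)$. If a set $U$ is null, or has dimension $0$, then the same holds for $U+\Gamma$. The lemma follows.
\end{proof}

All measures below are finite and positive. Write $\hat\nu(\tau):=\int e^{i\tau x}d\nu(x)$, and define
$$
w_k(\tau):=\max\{0,1-|\tau|/x_k\},\qquad \|\nu\|_k^2:=\int_{\mb{R}}|\hat\nu(\tau)|^2w_k(\tau)\,d\tau.
$$
The quantity $\|\cdot\|_k$ satisfies the triangle inequality, and does not increase under convolution with a probability measure.

\begin{lem}\label{lem:norm}
The following hold, with absolute implied constants.
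\begin{enumerate}[(a)]
\item If $\nu\leq\nu'$ then $\|\nu\|_k\leq\|\nu'\|_k$.
\item If $\nu'$ is obtained from $\nu$ by moving mass through distances at most $1/x_k$, then $\|\nu'\|_k\asymp\|\nu\|_k$.
\item If $\upsilon_j$ is the uniform probability measure on $[0,1/x_j]$, then $\|\nu*\upsilon_j\|_k\ll\|\nu\|_j$ for all $j,k$.
\item If $\nu$ has mass at most $1$, then $\|\nu\|_k^2\leq x_k$ and
$$
\|\nu\|_{k+1}^2\leq\|\nu\|_k^2+x_{k-1}^{2-e}+\int_{|\tau|\geq x_{k-1}}|\hat\nu(\tau)|^2w_{k+1}(\tau)\,d\tau.
$$
\end{enumerate}
\end{lem}
\begin{proof}
Put $T=x_k$. Then
$$
\|\nu\|_k^2=T\iint\left(\frac{\sin(T(x-y)/2)}{T(x-y)/2}\right)^2d\nu(x)\,d\nu(y),
$$
which gives (a). The integrand is $\gg1$ for $|x-y|\leq1/T$ and is always $\ll(1+T|x-y|)^{-2}$, so
\begin{equation}\label{eq:cells}
\|\nu\|_k^2\asymp T\sum_{n\in\mb{Z}}\nu\big([n/T,(n+1)/T)\big)^2.
\end{equation}
This gives (b). The measure $\nu*\upsilon_j$ has density $y\mapsto x_j\,\nu([y-1/x_j,y])$, so (c) follows from Plancherel's theorem and \eqref{eq:cells}. For (d), use $|\hat\nu|\leq1$, together with the bound $w_{k+1}(\tau)-w_k(\tau)\leq|\tau|/x_k$ on $|\tau|\leq x_{k-1}$ and the identity $x_k=x_{k-1}^e$.
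\end{proof}

\begin{lem}\label{lem:series}
Let $g$ be positive and non-increasing with limit $0$, and put $L_s:=\log(1/g(x_s))$. For any real $\kappa>0$, we have $\Sigma_\kappa(g)<\infty$ if, and only if, $\sum_s(L_se^{-s})^\kappa<\infty$.
\end{lem}
\begin{proof}
For large $s$ and $p\in\mc{P}_s$, the ratio $\log(1/g(p))/\log p$ lies between $L_se^{-s-1}$ and $L_{s+1}e^{-s}$. Now apply \eqref{eq:mertens}.
\end{proof}

Finally, we need two classical facts about primes in short intervals.

\begin{thm}[Brun--Titchmarsh \cite{MV}, Ingham \cite{Ing}]\label{thm:primes}
For $y,z\geq2$ we have $\pi(y+z)-\pi(y)\ll z/\log z$. As $y\to\infty$, we have $\pi(y+z)-\pi(y)\sim z/\log y$ uniformly for $y^{2/3}\leq z\leq y$.
\end{thm}

\section{The Contribution of a Block of Primes}
In this section $g$ is regular. To each large $k$ we attach the blocks $\mc{P}_s$ which act on the frequencies $x_{k-1}\leq|\tau|\leq x_{k+1}$. Let $b(k)$ be the largest integer $b\leq2k$ such that $g(x_{b+2})\geq1/x_{k-2}$, and put
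$$
W_k:=\{s\in\mb{Z}:k+3\leq s\leq b(k)\},\qquad \ell_k:=|W_k|.
$$
The sequence $b(k)$ is non-decreasing.

\begin{lem}\label{lem:windows}
Let $\kappa>0$ be real. If $\Sigma_\kappa(g)<\infty$ then $\sum_ke^{-\kappa\ell_k}<\infty$.
\end{lem}
\begin{proof}
We have $\ell_k\geq b(k)-k-2$, so the $k$ with $b(k)=2k$ contribute $O(1)$. If $b(k)=s<2k$ then $e^{k-2}<L_{s+3}$ by maximality. These $k$ contribute
$$
\ll\sum_se^{-\kappa s}\sum_{k:\ e^{k-2}<L_{s+3}}e^{\kappa k}\ll\sum_s(L_{s+3}e^{-s})^\kappa,
$$
which is finite by Lemma \ref{lem:series}.
\end{proof}

Differentiating in Definition \ref{def:reg}(b) gives $-xg'(x)\geq ag(x)/(\log x\log\log x)$, while convexity gives $-xg'(x)\leq2g(x/2)$. Since $b(j)\leq2j$, we deduce that for large $j$,
\begin{equation}\label{eq:deriv}
x_{j-2}^{-2}\leq-xg'(x)\leq1\qquad(x_j\leq x\leq x_{b(j)+2}).
\end{equation}

\begin{lem}\label{lem:equi}
Fix a real number $c\neq0$. As $k\to\infty$, uniformly for $s\in W_k$ and $x_{k-1}\leq|\tau|\leq x_{k+1}$,
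$$
\sum_{p\in\mc{P}_s}\frac{e^{i\tau cg(p)}}{p}=o(1).
$$
\end{lem}
\begin{proof}
Divide $(x_s,x_{s+1}]$ into intervals $(y,y+z]$ with $y^{2/3}\leq z\leq3y^{2/3}$. As $s\geq k+3$ and $e^2>7$, we have $|\tau|\leq y^{1/7}$. By \eqref{eq:deriv}, the phase $\tau cg$ varies by $O(y^{1/7-1/3})$ on each interval. Theorem \ref{thm:primes} therefore shows that the sum equals
$$
\int_{x_s}^{x_{s+1}}\frac{e^{i\tau cg(x)}}{x\log x}\,dx+o(1).
$$
Let $x_s\leq P\leq P'\leq\min\{2P,x_{s+1}\}$. Since $g'$ is monotone, the first derivative test and \eqref{eq:deriv} give
$$
\int_P^{P'}e^{i\tau cg(x)}dx\ll\frac1{|\tau g'(P')|}\ll Px_{k-2}^{2-e}=o(P).
$$
By partial integration, the range $[P,P']$ contributes $o(1/\log P)$ to the previous integral. We sum over $P=2^rx_s<x_{s+1}$, $r\geq0$, using
\begin{equation}\label{eq:dyadic}
\sum_P\frac1{\log P}\ll1,
\end{equation}
and the lemma follows.
\end{proof}

Now let $\mc{Q}$ be any set of primes such that $|f(p)|=g(p)$ for all large $p\in\mc{Q}$. For large $s$, put
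$$
Z_s:=\sum_{p\in\mc{Q}\cap\mc{P}_s}Y_p.
$$
Call $s$ \emph{occupied} if some prime in $\mc{Q}\cap\mc{P}_s$ is selected, and let $q_s$ be the probability that $s$ is not occupied. Let $\beta_s$ be the law of $Z_s$, and define
$$
\beta_s^+(U):=\mb{P}(Z_s\in U\text{ and }s\text{ is occupied}).
$$
The next lemma shows that one occupied block carries an $L^2$ bound from a coarse scale to a much finer one.

\begin{lem}\label{lem:flat}
There is a constant $C$ with the following property. If $j$ is large, $j\leq k$ and $k+3\leq s\leq b(j)$, then for every measure $\nu$,
$$
\|\nu*\beta_s^+\|_{k+1}\leq C\|\nu\|_j.
$$
\end{lem}
\begin{proof}
For $p\in\mc{Q}\cap\mc{P}_s$, the law of $Z_s-Y_p$ is at most $(1-\kappa/p)^{-1}\beta_s\leq2\beta_s$. A union bound over the selected primes gives
$$
\beta_s^+\leq2\beta_s*\sum_{i\leq\kappa}\sum_{p\in\mc{P}_s}\frac{\delta_{c_ig(p)}+\delta_{-c_ig(p)}}{p}.
$$
By Lemma \ref{lem:norm}(a) and \eqref{eq:dyadic}, it is enough to prove that for fixed $c\neq0$ and $x_s\leq P<x_{s+1}$,
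\begin{equation}\label{eq:flatP}
\|\nu*\Lambda\|_{k+1}\ll\frac{\|\nu\|_j}{\log P},\qquad\text{where }\Lambda:=\sum_{P<p\leq2P}\frac{\delta_{cg(p)}}{p}.
\end{equation}
By reflection we may assume that $c>0$. Note that \eqref{eq:deriv} holds on $[P,4P]$.

Replace each $\delta_{cg(p)}$ by the average of $\delta_{cg(x)}$ over $x\in[p,p+\sqrt P]$. This moves mass by at most $cP^{-1/2}\leq1/x_{k+1}$. By the Brun--Titchmarsh inequality, the resulting measure is $\ll\gamma/(P\log P)$, where $\gamma$ is the image under $cg$ of Lebesgue measure on $[P,3P]$. Hence Lemma \ref{lem:norm}(a),(b) gives
$$
\|\nu*\Lambda\|_{k+1}\ll\frac{\|\nu*\gamma\|_{k+1}}{P\log P}.
$$

Let $\gamma'$ be the image under $cg$ of Lebesgue measure on $[P,4P]$. Since $g$ is convex and decreasing, the density of $\gamma'$ is non-increasing on $[cg(4P),cg(P)]$. Furthermore, by \eqref{eq:deriv},
$$
cg(3P)-cg(4P)\geq\tfrac14cx_{j-2}^{-2}\geq1/x_j.
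$$
So at each $y\in[cg(3P),cg(P)]$, this density is at most its average over $[y-1/x_j,y]$. In other words, $\gamma\leq\gamma'*\upsilon_j$. As $\gamma'$ has mass $3P$, Lemma \ref{lem:norm}(a),(c) yields
$$
\|\nu*\gamma\|_{k+1}\leq3P\|\nu*\upsilon_j\|_{k+1}\ll P\|\nu\|_j,
$$
which proves \eqref{eq:flatP}.
\end{proof}

\section{Absolutely Continuous Limit Laws}\label{sec:ac}
We keep the notation of the previous section. Our results on absolute continuity will follow from the next proposition.

\begin{prop}\label{prop:ac}
Let $0<\theta<1$. Suppose that for all large $k$,
\begin{equation}\label{eq:H1}
q_s\leq\theta\quad\text{and}\quad|\hat\beta_s(\tau)|\leq\theta\qquad(s\in W_k,\ x_{k-1}\leq|\tau|\leq x_{k+1}).
\end{equation}
Suppose also that
\begin{equation}\label{eq:H2}
\sum_k(1+\ell_k)^2\theta^{2\ell_k}<\infty\qquad\text{and}\qquad\sum_k\prod_{s\in W_k}q_s<\infty.
\end{equation}
Then the law of $Y$ is absolutely continuous.
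\end{prop}

\subsection{A recursion for restricted laws}
Let $k_0$ be a large integer. For integers $k,u\geq k_0$, let $\mc{G}(k,u)$ be the event that each $W_i$ with $k_0\leq i<k$ contains an occupied index less than $u$. Define
$$
S_u:=\sum_{k_0\leq s<u}Z_s,\qquad\mu_{k,u}(U):=\mb{P}\big(\{S_u\in U\}\cap\mc{G}(k,u)\big),\qquad E(k,u):=\|\mu_{k,u}\|_k^2.
$$
Let $j(s)$ be the least $j\geq k_0$ with $b(j)\geq s$. With $C$ as in Lemma \ref{lem:flat}, put
$$
\lambda(m):=C^2m^2\theta^{2m-2}\qquad(m\geq1).
$$
These numbers do not depend on $k_0$.

\begin{lem}\label{lem:step}
Assume \eqref{eq:H1}. Let $k,u\geq k_0$ and $m:=\min\{\ell_k,u-k-3\}$. If $m\leq0$ then $E(k+1,u)=0$. If $m\geq1$ then
$$
E(k+1,u)\leq E(k,u)+x_{k-1}^{2-e}+\lambda(m)\max_{k+3\leq s\leq k+2+m}E(j(s),k+3).
$$
\end{lem}
\begin{proof}
The elements of $W_k$ less than $u$ are the $s$ with $k+3\leq s\leq k+2+m$. On $\mc{G}(k+1,u)$ one of them is occupied, which proves the first claim. For such an $s$, let $\mc{F}_s$ be the event that $s$ is the first occupied index that is at least $k+3$. We have $j(s)\leq k$, and we claim that
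\begin{equation}\label{eq:renewal}
\mc{G}(k+1,u)\cap\mc{F}_s=\mc{G}(j(s),k+3)\cap\mc{F}_s.
\end{equation}
Indeed, if $j(s)\leq i\leq k$ then $s\in W_i$, so the condition on $W_i$ holds automatically on $\mc{F}_s$. If $k_0\leq i<j(s)$ then every element of $W_i$ is less than $s$. On $\mc{F}_s$, an occupied element of $W_i$ must then be less than $k+3$. This proves \eqref{eq:renewal}.

By \eqref{eq:renewal} and the independence of the blocks,
$$
\mu_{k+1,u}=\sum_{s=k+3}^{k+2+m}q_{k+3}\cdots q_{s-1}\;\mu_{j(s),k+3}*\beta_s^+*\beta_{s+1}*\cdots*\beta_{u-1}.
$$
Let $x_{k-1}\leq|\tau|\leq x_{k+1}$. In the term with index $s$, each of the other $m-1$ indices in $[k+3,k+2+m]$ supplies a factor bounded by \eqref{eq:H1}. Thus
$$
|\hat\mu_{k+1,u}(\tau)|\leq\theta^{m-1}\sum_{s=k+3}^{k+2+m}\big|\hat\mu_{j(s),k+3}(\tau)\,\hat\beta_s^+(\tau)\big|.
$$
Minkowski's inequality and Lemma \ref{lem:flat} now give
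$$
\int_{|\tau|\geq x_{k-1}}|\hat\mu_{k+1,u}(\tau)|^2w_{k+1}(\tau)\,d\tau\leq\lambda(m)\max_{k+3\leq s\leq k+2+m}E(j(s),k+3).
$$
Since $\mu_{k+1,u}\leq\mu_{k,u}$, the lemma follows from Lemma \ref{lem:norm}(a),(d).
\end{proof}

The factor $\lambda(m)$ is small unless $k$ is close to $u$. In that case, however, $j(s)$ is far below $k+3$. Hence two large factors cannot occur in succession, and this closes the recursion.

\begin{proof}[Proof of Proposition \ref{prop:ac}]
Put $C_1:=\sum_{m\geq1}\lambda(m)$. By \eqref{eq:H2} we have $\ell_k\to\infty$, and we may fix an integer $M\geq1$ such that for all large $k_0$,
$$
\eta:=\sum_{k\geq k_0}\lambda(\ell_k)+\sum_{m\geq M}\lambda(m)\leq\frac1{2(1+C_1)},\qquad\ell_k\geq2M\quad(k\geq k_0).
$$
Fix such a $k_0$, and put $D:=x_{k_0}+\sum_{k\geq k_0}x_{k-1}^{2-e}$. Call a pair $(n,u)$ \emph{separated} if $n=k_0$ or $u\geq n+3+M$. For $K\geq k_0$, let $A$ be the supremum of $E(n,u)$ over $k_0\leq n\leq K$ and $u\geq k_0$, and let $A'$ be the same supremum over separated pairs. Both are at most $x_K$, and so are finite.

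We bound $E(n,u)$ by applying Lemma \ref{lem:step} for $k_0\leq k<n$. The initial value $E(k_0,u)$ and the terms $x_{k-1}^{2-e}$ contribute at most $D$. The remaining terms are of two kinds.

First consider the $k$ with $u-k-3\geq M$. Here $\lambda(m)\leq\lambda(\ell_k)+\lambda(u-k-3)$, so these $k$ contribute at most $\eta A$ in total. If $(n,u)$ is separated there are no other $k$, and therefore
\begin{equation}\label{eq:Aprime}
A'\leq D+\eta A.
\end{equation}

Next consider the $k$ with $1\leq u-k-3<M$, for which $m=u-k-3$. Put $i:=\max\{k_0,k-M\}$. Every $s$ in the maximum in Lemma \ref{lem:step} satisfies
$$
s\leq k+2+M\leq i+2+\ell_i=b(i).
$$
Thus $j(s)\leq i$, and the pair $(j(s),k+3)$ is separated. These $k$ contribute at most $C_1A'$ in total. Together with \eqref{eq:Aprime}, this gives
$$
A\leq D+\eta A+C_1A'\leq(1+C_1)(D+\eta A).
$$
It follows that $A\leq2(1+C_1)D$, a bound independent of $K$.

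Let $\mc{G}$ be the event that every $W_k$ with $k\geq k_0$ contains an occupied index, and let $\mu^*(U):=\mb{P}(\{Y\in U\}\cap\mc{G})$. Given $n\geq k_0$, choose $u>b(n)$. Then $\mc{G}\subseteq\mc{G}(n,u)$, and $Y-S_u$ is independent of the variables $I_p$ that determine $S_u$ and $\mc{G}(n,u)$. Hence $\mu^*$ is at most the convolution of $\mu_{n,u}$ with a probability measure, and
$$
\|\mu^*\|_n^2\leq E(n,u)\leq2(1+C_1)D.
$$
Letting $n\to\infty$, we find that $\hat\mu^*\in L^2(\mb{R})$, so $\mu^*$ is absolutely continuous. For every Borel null set $U$ we therefore have
$$
\mb{P}(Y\in U)\leq1-\mb{P}(\mc{G})\leq\sum_{k\geq k_0}\prod_{s\in W_k}q_s.
$$
By \eqref{eq:H2}, the right-hand side tends to $0$ as $k_0\to\infty$.
\end{proof}

\subsection{Proofs of absolute continuity}
It remains to verify \eqref{eq:H1} and \eqref{eq:H2}. The inequality $|1+z|\leq\exp(\mathrm{Re}\,z+|z|^2/2)$ shows that as $s\to\infty$, uniformly in $\tau$,
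\begin{equation}\label{eq:cf}
|\hat\beta_s(\tau)|\leq\exp\Big(-\sum_{i\leq\kappa}\ \sum_{p\in\mc{Q}\cap\mc{P}_s}\frac{1-\cos(\tau c_ig(p))}{p}+o(1)\Big).
\end{equation}
The signs of the $f(p)$ do not appear here, because the cosine is even.

\begin{proof}[Proof of Theorem \ref{thm:shifts}: Part I]
Suppose that $\Sigma_\kappa(g)<\infty$, and let $\mc{Q}$ be the set of all primes. By \eqref{eq:mertens},
$$
q_s=e^{-\kappa+o(1)},\qquad\prod_{s\in W_k}q_s\ll e^{-\kappa\ell_k}.
$$
By \eqref{eq:cf} and Lemma \ref{lem:equi}, we have $|\hat\beta_s(\tau)|\leq e^{-\kappa+o(1)}$ in the range of \eqref{eq:H1}. So \eqref{eq:H1} holds with $\theta=e^{-2\kappa/3}$. As $(1+\ell)^2\theta^{2\ell}\ll e^{-\kappa\ell}$, both series in \eqref{eq:H2} converge by Lemma \ref{lem:windows}. Proposition \ref{prop:ac} and Lemma \ref{lem:model} show that the limit law of $F$ is absolutely continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subset}]
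We take $F=f$, so that $\kappa=c_1=1$. By partial summation there is $\delta\in(0,1)$, depending only on the lower density of $\mc{Q}$, such that $\sum_{p\in\mc{Q}\cap\mc{P}_s}1/p\geq\delta$ for all large $s$. In particular, $q_s\leq e^{-\delta}$.

Apply Lemma \ref{lem:equi} with each non-zero integer $c$. By Weyl's criterion, the numbers $\tau g(p)$, $p\in\mc{P}_s$, weighted by $1/p$, become equidistributed modulo $2\pi$ as $k\to\infty$, uniformly in the range of \eqref{eq:H1}. Those within $\delta$ of $2\pi\mb{Z}$ thus have total weight $\delta/\pi+o(1)\leq\delta/2$. By \eqref{eq:cf},
$$
|\hat\beta_s(\tau)|\leq\exp\big(-\tfrac12\delta(1-\cos\delta)+o(1)\big).
$$
So \eqref{eq:H1} holds for some $\theta=\theta(\delta)<1$. Put $\kappa_0:=\log(1/\theta)$. If $\Sigma_{\kappa_0}(g)<\infty$ then $\sum_k\theta^{\ell_k}<\infty$ by Lemma \ref{lem:windows}, and this implies \eqref{eq:H2}. We conclude as before.
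\end{proof}

\section{Limit Laws of Dimension Zero}
In this section $f$ is any additive function for which the series \eqref{eq:three} converge. Define
$$
V(y):=\sum_{p>y}\frac{\min\{1,f(p)^2\}}{p},
$$
which is non-increasing and tends to $0$. As in the singularity proofs of \cite{Erd39} and \cite{PPPT}, we play the small number of likely values of an initial segment of $Y$ against the smallness of its tail. To reach the exact threshold, we cut the series at a long gap between selected primes.

\begin{prop}\label{prop:sing}
If $\Sigma_\kappa(V)=\infty$, then the limit law of $F$ is carried by a set of Hausdorff dimension $0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:model} it suffices to treat $Y$. If $V$ vanishes eventually then $Y$ takes finitely many values, so assume that $V>0$. Put $L_s:=\log(1/V(x_s))$ and fix $B>2\kappa$. Let $r(k)$ be the least integer $s>k$ with $L_s\geq4B^2e^k$. This is a non-decreasing function of $k$, and we claim that
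\begin{equation}\label{eq:div}
\sum_ke^{-\kappa(r(k)-k)}=\infty.
\end{equation}
Suppose not, so that $r(k)-k\to\infty$. Put $k_s:=\lfloor\log(L_s/4B^2)\rfloor$. Then $k_s\to\infty$ and $r(k_s)\leq\max\{s,k_s+1\}$, whence $r(k_s)\leq s$ for large $s$. Summing over large $s$, we obtain
$$
\sum_s(L_se^{-s})^\kappa\ll_B\sum_se^{\kappa(k_s-s)}\leq\sum_k\sum_{s\geq r(k)}e^{\kappa(k-s)}\ll\sum_ke^{-\kappa(r(k)-k)}<\infty,
$$
contrary to Lemma \ref{lem:series}. This proves \eqref{eq:div}.

Let $a_k$ be the sum of $\mb{E}Y_p$ over the primes $p>x_{r(k)}$ with $|f(p)|\leq1$. For large $k$, consider the following events:
\begin{itemize}
\item $\mc{B}_k$: the product of the selected primes $p\leq x_k$ is at most $x_k^B$;
\item $\mc{C}_k$: no prime in $(x_k,x_{r(k)}]$ is selected;
\item $\mc{T}_k$: we have $\big|\sum_{p>x_{r(k)}}Y_p-a_k\big|\leq x_k^{-B^2}$.
\end{itemize}
The logarithm of the product in $\mc{B}_k$ has mean at most $2\kappa\log x_k$, so $\mb{P}(\mc{B}_k)\geq1-2\kappa/B$. Also $x_k^{-B^2}\geq V(x_{r(k)})^{1/4}$. A union bound for the primes with $|f(p)|>1$, and Chebyshev's inequality for the others, then give
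$$
\mb{P}(\mc{T}_k)\geq1-O\big(V(x_{r(k)})^{1/2}\big)=1-o(1).
$$

We next show that almost surely infinitely many $\mc{C}_k$ occur. Let $\mc{C}_k'$ be the event that $\mc{C}_k$ holds and some prime in $\mc{P}_{k-1}$ is selected. By \eqref{eq:mertens}, $\mb{P}(\mc{C}_k')\asymp e^{-\kappa(r(k)-k)}$. For $k<k'$, the events $\mc{C}_k'$ and $\mc{C}_{k'}'$ are disjoint if $k'\leq r(k)$, and independent otherwise. Hence the number of these events that occur in a finite range of $k$ has variance at most its mean. The assertion follows from \eqref{eq:div} and Chebyshev's inequality.

Let $k_0$ be large. The event that $k$ is the \emph{largest} index in $[k_0,K]$ for which $\mc{C}_k$ holds depends only on the primes exceeding $x_k$, and so is independent of $\mc{B}_k$. Summing over $k$ and letting $K\to\infty$, we get
$$
\mb{P}\Big(\bigcup_{k\geq k_0}(\mc{B}_k\cap\mc{C}_k)\Big)\geq1-\frac{2\kappa}B.
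$$
The event that $k$ is the \emph{smallest} index $k\geq k_0$ for which $\mc{B}_k\cap\mc{C}_k$ holds depends only on the primes up to $x_{r(k)}$, and so is independent of $\mc{T}_k$. Therefore, as $k_0\to\infty$,
\begin{equation}\label{eq:hit}
\mb{P}\Big(\bigcup_{k\geq k_0}(\mc{B}_k\cap\mc{C}_k\cap\mc{T}_k)\Big)\geq1-\frac{2\kappa}B-o(1).
\end{equation}

On $\mc{B}_k$, the sum $\sum_{p_0<p\leq x_k}Y_p$ takes at most $\sum_{m\leq x_k^B}\kappa^{\omega(m)}\leq x_k^{2B}$ values, where $\omega(m)$ is the number of prime factors of $m$. So on $\mc{B}_k\cap\mc{C}_k\cap\mc{T}_k$, the variable $Y$ lies in a fixed union $U_k$ of at most $x_k^{2B}$ intervals of length $2x_k^{-B^2}$. The set $U^{(B)}:=\limsup_kU_k$ has Hausdorff dimension at most $2/B$, because $\sum_kx_k^{2B-\sigma B^2}$ converges for $\sigma>2/B$. By \eqref{eq:hit}, $\mb{P}(Y\in U^{(B)})\geq1-2\kappa/B$. By the Borel--Cantelli lemma, $Y$ lies almost surely in $\liminf_nU^{(2^n)}$, and this set has dimension $0$.
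\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shifts}: Part II]
Suppose that $\Sigma_\kappa(g)=\infty$. Using Definition \ref{def:reg}(b) twice, we have for large $y$
$$
V(y)\leq g(y)^2(\log\log y)^{2a}\sum_{p>y}\frac1{p(\log\log p)^{2a}}\ll g(y)^2\log\log y\ll g(y)^{2-1/a}.
$$
Since $a>1/2$, this gives $\log(1/V(y))\gg\log(1/g(y))$. Hence $\Sigma_\kappa(V)=\infty$, and Proposition \ref{prop:sing} applies. This completes the proof of Theorem \ref{thm:shifts}, and with it that of Theorem \ref{thm:main}.
\end{proof}

\end{document}
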